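\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{On the range of the Alon-Tarsi polynomial method\\ for graphs with few colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz characterized Alon-Tarsi choosability by a weighted sum over proper colorings. He deduced that a uniquely $k$-colorable graph $G$ on $n$ vertices satisfies $\chi(G)=ch(G)=AT(G)$ if it has the least possible number of edges, namely $(k-1)n-\binom{k}{2}$. We determine exactly how many edges can be allowed. The same conclusion holds up to $(k-1)n-\binom{k-2}{2}$ edges, and for every $k\ge2$ there is a uniquely $k$-colorable graph with one more edge which is not even $k$-choosable. The main step is to prove that no product of at most $2k-3$ differences $y_i-y_j$ vanishes in the coinvariant algebra of the symmetric group $S_k$. We also find the largest Alon-Tarsi number of a uniquely $k$-colorable multi-graph with any given number of edges above the minimum, give a sharp extension to certain graphs with several colorings, and extend Hefetz's characterization to a lower bound on the number of list colorings.
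\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper graphs are simple, while multi-graphs may have parallel edges but no loops. Suppose that each vertex $v$ of $G=(V,E)$ is given a list $L(v)$ of colors. An \emph{$L$-coloring} picks a color $\varphi(v)\in L(v)$ for each $v$ so that adjacent vertices get different colors. We call $G$ \emph{$k$-choosable} if this can be done whenever all lists have size $k$. The least such $k$ is the \emph{choice number} $ch(G)$, a parameter which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. It is at least the chromatic number $\chi(G)$, and $G$ is \emph{chromatic-choosable} if the two are equal.

A multi-graph is \emph{uniquely $k$-colorable} if its chromatic number is $k$ and its vertex set has just one partition into $k$ independent sets. The sparsest such graphs are known to be chromatic-choosable. We find the exact number of edges at which this stops being true.

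\subsection{The Alon-Tarsi polynomial method}

Let $G$ be a multi-graph with vertex set $V=\{1,\dots,n\}$ and $m$ edges. Its \emph{graph polynomial} $P_G$ has one factor $x_u-x_v$ for each edge $uv$ with $u<v$. Given $f:V\to\mathbb{N}^+$, we say that $G$ is \emph{$f$-AT} if some monomial with a non-zero coefficient in $P_G$ has degree less than $f(v)$ in each $x_v$. The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which this holds with $f\equiv k$. Alon and Tarsi~\cite{AT} proved that $ch(G)\le AT(G)$.

When the colors are real numbers, give an $L$-coloring $\varphi$ the weight
$$
w_L(\varphi)=\frac{P_G(\varphi(1),\dots,\varphi(n))}{\prod_{v\in V}\prod_{a\in L(v)\setminus\{\varphi(v)\}}(\varphi(v)-a)} .
$$
Up to a constant factor in the weights, Hefetz's characterization reads as follows.

\begin{theorem}[{\cite[Theorem 1.7]{Hefetz}}]\label{thm:H1}
Let $\sum_v f(v)=m+n$ and let $L(v)=\{0,\dots,f(v)-1\}$. Then $G$ is $f$-AT if and only if the weights of its $L$-colorings have a non-zero sum.
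\end{theorem}

We need a version in which $\sum_v f(v)$ is unrestricted. It follows quickly from the coefficient formula of Schauz~\cite{Schauz}, Laso\'n~\cite{Lason} and Karasev and Petrov~\cite{KP}, and it also counts colorings. Note that $G$ cannot be $f$-AT if $\sum_v f(v)<m+n$.

\begin{theorem}\label{thm:formula}
Let $d=\sum_v f(v)-m-n\ge0$, and let $L(v)$ be a set of $f(v)$ real numbers for each $v$. Summing over all $L$-colorings, put
$$
\Phi(t_1,\dots,t_n)=\sum_{\varphi}w_L(\varphi)\Big(\sum_{v\in V}\varphi(v)t_v\Big)^d .
$$
Then $\Phi$ does not depend on $L$, and $G$ is $f$-AT if and only if $\Phi\ne0$. Moreover, the number of $L$-colorings is at least the dimension of the space spanned by the partial derivatives of $\Phi$ of all orders.
\end{theorem}

The difficulty in using either theorem is to rule out cancellation. A uniquely $k$-colorable graph has at least $(k-1)n-\binom k2$ edges~\cite{Tru,Xu}, and Hefetz observed that at this minimum the lists can be chosen so that the sum has a single term. (A similar idea appears in the work of Akbari, Mirrokni and Sadjad~\cite{AMS}.)

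\begin{theorem}[{\cite[Theorem 1.8]{Hefetz}}]\label{thm:H2}
If $G$ is a uniquely $k$-colorable graph and $m=(k-1)n-\binom k2$, then $AT(G)=k$.
\end{theorem}

Our main result is the optimal form of Theorem~\ref{thm:H2}.

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] Every uniquely $k$-colorable multi-graph $G$ with $n$ vertices and at most
$$
(k-1)n-\binom{k-2}{2}
$$
edges satisfies $\chi(G)=ch(G)=AT(G)=k$.
\item[(ii)] For every $n\ge6k-1$ there is a uniquely $k$-colorable graph with $n$ vertices and $(k-1)n-\binom{k-2}{2}+1$ edges which is not $k$-choosable.
\end{enumerate}
\end{theorem}

In particular, the thresholds for $ch$ and for $AT$ coincide, so the polynomial method loses nothing in this problem.

To compare this with earlier work, let $A_1,\dots,A_k$ be the color classes of a uniquely $k$-colorable multi-graph $G$. Each $G[A_i\cup A_j]$ is connected, since otherwise we could swap the two colors on one component. Its cycle rank is therefore
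$$
c_{ij}=e(A_i,A_j)-|A_i|-|A_j|+1\ge0 .
$$
Let $C=C(G)$ be the multi-graph on $[k]=\{1,\dots,k\}$ with $c_{ij}$ edges between $i$ and $j$, and let $c(W)$ be the number of its edges inside $W\subseteq[k]$. We call
$$
s=c([k])=m-(k-1)n+\binom k2
$$
the \emph{excess} of $G$. Theorem~\ref{thm:H2} concerns $s=0$, and Theorem~\ref{thm:main}(i) concerns $s\le2k-3$.

Hefetz~\cite[Theorem 1.9]{Hefetz} also allows a positive excess under a hypothesis on parities. That hypothesis implies that $s$ is at most the number of odd $c_{ij}$, and hence that every $c_{ij}$ is $0$ or $1$. Sikora~\cite{Sikora} recently proved that $AT(G)=k$ if and only if the multi-graph on $[k]$ with multiplicities $c_{ij}+1$ has Alon-Tarsi number $k$. In the equivalent form which we use (Lemma~\ref{lem:collapse}), $AT(G)=k$ if and only if $P_C(y_1,\dots,y_k)$ lies outside the ideal $I_k$ generated by the symmetric polynomials without constant term. It remains to decide when this happens, and most of our work goes into the following result.

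\begin{theorem}\label{thm:roots}
If $k\ge2$ and $C$ is a multi-graph on $[k]$ with at most $2k-3$ edges, then $P_C\notin I_k$.
\end{theorem}

The case in which all edges are parallel is elementary and known (see, e.g., Li~\cite{Li}). For multiplicities at most two, the condition $P_C\notin I_k$ was studied by An and Djokovi\'c~\cite{AD}, who verified it for several infinite families.

We give three further consequences of these theorems. The first treats larger excess.

\begin{theorem}\label{thm:excess}
Let $G$ be a uniquely $k$-colorable multi-graph with excess $s$, where $k\ge2$.
\begin{enumerate}
\item[(i)] $AT(G)\le\max\{k,\lceil(s+3)/2\rceil\}$. For all $k\ge2$ and $s\ge0$, some such multi-graph attains this bound.
\item[(ii)] Suppose that $[k]$ is partitioned into blocks so that $c_{ij}\le1$ whenever $i$ and $j$ lie in different blocks, and $c(W)\le2|W|-3$ for every block $W$ with $|W|\ge2$. Then $AT(G)=k$.
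\end{enumerate}
\end{theorem}

With a single block, part (ii) is Theorem~\ref{thm:main}(i). With $k$ blocks it contains Hefetz's parity theorem. The next result relaxes uniqueness and uses the number of colorings instead.

\begin{theorem}\label{thm:few}
Let $G$ be a graph with $\chi(G)=k\ge2$ which has exactly $t$ partitions into $k$ independent sets. Assume that $t\le k$ or that $G$ contains $K_{k-1}$. Suppose that
$$
(k-1)n-\binom{k-2}2-m+1=a(k-1)+b
$$
with integers $a\ge0$ and $0\le b\le k-2$. If $t<(b+1)k^a$, then $AT(G)=k$. For all $k$, $a$ and $b$, there is such a graph with $t=(b+1)k^a$ which is not $k$-choosable.
\end{theorem}

Finally, at excess zero the conclusion of Theorem~\ref{thm:H2} can be strengthened. Identical lists show that the following bound is sharp.

\begin{corollary}\label{cor:count}
A uniquely $k$-colorable graph with $(k-1)n-\binom k2$ edges has at least $k!$ colorings from any lists of size $k$.
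\end{corollary}

\subsection{Preliminaries}

Let $S=\mathbb{C}[y_1,\dots,y_k]$. A \emph{root} is a difference $y_i-y_j$ with $i\ne j$. Put $p_j=\sum_i y_i^j$ and $J_r=(p_1,\dots,p_r)$, so that $J_0=0$ and $J_k=I_k$. Let
$$
\Delta=\prod_{i<j}(y_i-y_j),\qquad \A(F)=\frac1\Delta\sum_{\sigma\in S_k}\mathrm{sgn}(\sigma)F(y_{\sigma(1)},\dots,y_{\sigma(k)}).
$$
For $W\subseteq[k]$, let $\A_W:S\to S$ be the same operator formed with the variables indexed by $W$ only. It commutes with multiplication by any polynomial which is symmetric in these variables. In particular $\A_W(I_k)\subseteq I_k$.

We collect some standard facts. For the commutative algebra see~\cite{BH}.

\begin{observation}\label{obs}
\begin{enumerate}
\item Deleting vertices or edges does not increase $AT$.
\item The $r$th elementary symmetric polynomial is congruent to $\pm p_r/r$ modulo $J_{r-1}$, for $r\le k$ (Newton's identities). The coordinates of a non-zero point at which $J_r$ vanishes take at least $r+1$ distinct non-zero values (Vandermonde's determinant).
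\item Suppose that $N$ forms of positive degree in $N$ variables vanish simultaneously only at the origin. Then they form a regular sequence in any order, and so do their powers. The polynomial ring is a graded free module over the subring they generate, and its quotient by any subset of them has no embedded primes.
\item The coinvariant algebra $S/I_k$ has its socle in degree $\binom k2$, spanned by $\Delta$. Hence a form $F$ lies outside $I_k$ if and only if $\A(hF)\ne0$ for some form $h$ with $\deg(hF)=\binom k2$.
\end{enumerate}
\end{observation}

Section~\ref{sec:formula} contains the proofs of Theorem~\ref{thm:formula} and Corollary~\ref{cor:count}, and Section~\ref{sec:roots} that of Theorem~\ref{thm:roots}. Theorems~\ref{thm:main}, \ref{thm:excess} and~\ref{thm:few} are proved in Section~\ref{sec:unique}. We close in Section~\ref{sec:open} with some remarks and questions.

\section{Extending the coloring formula}\label{sec:formula}

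\begin{lemma}[\cite{Schauz,Lason,KP}]\label{lem:coef}
Let $H\in\mathbb{R}[x_1,\dots,x_n]$ have degree at most $\sum_v(f(v)-1)$, and let $L(v)\subseteq\mathbb{R}$ have size $f(v)$. The coefficient of $\prod_v x_v^{f(v)-1}$ in $H$ equals
$$
\sum_{z\in L(1)\times\dots\times L(n)}\frac{H(z)}{\prod_v\prod_{a\in L(v)\setminus\{z_v\}}(z_v-a)} .
$$
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:formula}:}
Let $r=(r_v)$ be a vector of non-negative integers with sum $|r|\le d$. Lemma~\ref{lem:coef}, applied to $P_G\prod_v x_v^{r_v}$, shows that
$$
M_r=\sum_\varphi w_L(\varphi)\prod_v\varphi(v)^{r_v}
$$
is the coefficient of $\prod_v x_v^{f(v)-1-r_v}$ in $P_G$ (zero if an exponent is negative). Since $P_G$ is homogeneous of degree $m$, we have $M_r=0$ for $|r|<d$. Up to multinomial factors, the numbers $M_r$ with $|r|=d$ are the coefficients of $\Phi$. This proves the first two assertions.

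For the last one we use a device familiar from multivariate interpolation~\cite{dBR}. The power series
$$
\Psi(t)=d!\sum_\varphi w_L(\varphi)\exp\Big(\sum_v\varphi(v)t_v\Big)
$$
equals $\Phi$ plus terms of higher degree. If some partial derivatives of $\Phi$ are linearly independent, then so are the same derivatives of $\Psi$, as one sees from the terms of lowest degree in a linear combination. All derivatives of $\Psi$ lie in the span of the exponentials, and there is one exponential for each $L$-coloring.
\done

The next lemma is a restatement of Sikora's criterion~\cite{Sikora}. We include the short proof.

\begin{lemma}\label{lem:collapse}
Let $G$ be uniquely $k$-colorable and let $C=C(G)$. Then $AT(G)=k$ if and only if $P_C\notin I_k$.
\end{lemma}

\noindent\textbf{Proof:}
Take $f\equiv k$ and $L(v)=[k]$, so that $d=\binom k2-s$. If $d<0$, then both statements are false, so let $d\ge0$. Every $L$-coloring gives each class $A_i$ a single color $y_i$, where $(y_1,\dots,y_k)$ is a permutation of $[k]$. Up to a sign which does not depend on the permutation, its weight is
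$$
\prod_{i<j}(y_i-y_j)^{e(A_i,A_j)-|A_i|-|A_j|}=\frac{P_C(y)}{\Delta(y)} .
$$
Writing $\tau_i=\sum_{v\in A_i}t_v$, we obtain
\begin{equation}\label{eq:phi}
\Phi=\pm\A\big(P_C(y)(\tau_1y_1+\dots+\tau_ky_k)^d\big),
\end{equation}
where the right side has degree zero in $y$. Thus $\Phi\ne0$ if and only if $\A(hP_C)\ne0$ for some monomial $h$ of degree $d$. Now apply Theorem~\ref{thm:formula} and Observation~\ref{obs}(4).
\done

\noindent\textbf{Proof of Corollary~\ref{cor:count}:}
Here $P_C=1$. By~\eqref{eq:phi}, $\Phi$ is a non-zero alternating form of degree $\binom k2$ in $\tau_1,\dots,\tau_k$, so it is a multiple of $\Delta(\tau)$. Its lexicographic leading monomial $\tau_1^{k-1}\tau_2^{k-2}\cdots\tau_{k-1}$ has $k!$ divisors. The corresponding $k!$ derivatives of $\Phi$ have distinct leading monomials, so they are linearly independent and Theorem~\ref{thm:formula} applies.
\done

\section{Products of roots}\label{sec:roots}

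In this section we prove Theorem~\ref{thm:roots}. The plan is to write a minimal counterexample $P_C$ in terms of the elementary symmetric polynomials. We then show that, on a suitable hyperplane section, the coefficient of $y_1\cdots y_k$ has more zeros than its degree permits.

Let $D\le2k-3$ be the number of edges of $C$. We write $c_e=c_{ij}$ for the multiplicity of a pair $e=\{i,j\}$ with $i<j$, and put $\alpha_e=y_i-y_j$. A pair with $c_e\ge1$ is called an edge, and $C-e$ is obtained by deleting one copy of it.

First suppose that $P_C=(y_1-y_2)^D$. For $j\ge1$ the polynomial $p_j\Delta$ is alternating of degree greater than $\binom k2$, so each of its monomials has an exponent which is at least $k$. The same then holds for $F\Delta$ whenever $F\in I_k$. However, the coefficient of $y_3^2y_4^3\cdots y_k^{k-1}$ in $P_C\Delta$ is $\pm(y_1-y_2)^{D+1}$, and $D+1\le2(k-1)$. Hence $P_C\notin I_k$.

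For the rest of the section, let $C$ be a counterexample with $k$ minimal and, subject to this, with $D$ minimal. By the above, at least two pairs are edges, and $k\ge3$. Write
$$
\prod_{i=1}^k(x-y_i)=x^k+a_{k-1}x^{k-1}+\dots+a_1x+a_0,
$$
so that $\deg a_j=k-j$. Let $B=S/J_{k-3}$, and let $Y\subseteq\mathbb{C}^k$ be the zero set of $J_{k-3}$. Then $B/(a_2)=S/J_{k-2}$ and $B/(a_0,a_1,a_2)=S/I_k$.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(i)] For $i\ne j$, the ring $B$ is a graded free module over the polynomial ring $\mathbb{C}[y_i,y_j,a_2]$.
\item[(ii)] Any three linearly independent roots form a regular sequence in $B$.
\item[(iii)] Two linearly independent roots $\alpha,\beta$ have a common zero $\xi\in Y\setminus\{0\}$. At every such point $a_2(\xi)\ne0$, and the coordinates are non-zero and take exactly $k-2$ values. The local ring $\OO$ of $B$ at $\xi$ is regular, and $\alpha,\beta$ belong to a regular system of parameters.
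\item[(iv)] For $\alpha,\beta$ as in (iii) and $\mu\ge1$, an element of $B$ lies in $(\alpha,\beta^\mu)$ if it does so in each of these local rings.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:}
By Observation~\ref{obs}(2), each of the following triples has no common zero in $Y\setminus\{0\}$: the triple $y_i,y_j,a_2$; three independent roots; the triple $\alpha,\beta,a_2$. By Observation~\ref{obs}(3) this gives (i) and (ii). It also shows that $B/(\alpha,\beta^\mu)$ has dimension one and no embedded primes. This gives (iv) and the existence of $\xi$, and clearly $a_2(\xi)\ne0$.

The subspace $\alpha=\beta=0$ has $k-2$ free coordinates $z_1,\dots,z_{k-2}$, and on it $p_j=\sum_i m_iz_i^j$ with positive integers $m_i$. By Observation~\ref{obs}(2), the $z_i$ are distinct and non-zero at $\xi$. Hence the matrix $(jm_iz_i^{j-1})$, with $1\le j\le k-3$, has rank $k-3$. So the differentials of $p_1,\dots,p_{k-3},\alpha,\beta$ are independent at $\xi$, which completes (iii).
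\done

Put $q=D-k\le k-3$. Since $P_C\in I_k$, there are forms $Q_0$ and $Q_1$, of degrees $q$ and $q+1$, such that
\begin{equation}\label{eq:PC}
P_C=a_0Q_0+a_1Q_1\quad\text{in }B/(a_2).
\end{equation}
(A form of negative degree is zero.) For a pair $e=\{i,j\}$ define the polynomials
$$
u_e=\frac{y_i^k-y_j^k}{y_i-y_j},\qquad v_e=\frac{y_i^ky_j-y_j^ky_i}{y_i-y_j}.
$$
When $y_i=y_j=z$, they become $kz^{k-1}$ and $(k-1)z^k$.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[(i)] For every edge $e$ there is $\lambda_e\in\mathbb{C}$ such that
\begin{equation}\label{eq:edge}
u_e(Q_1-\lambda_ea_2)-v_eQ_0\in\alpha_e^{c_e}B .
\end{equation}
If $D<2k-3$, then $\lambda_e=0$.
\item[(ii)] Edges in the same component of $C$ have the same $\lambda_e$.
\item[(iii)] $Q_0\notin\alpha_eB$ for every edge $e$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:}
(i) Over $B/(a_2)$, the polynomial $x^k+a_1x+a_0$ is divisible by $(x-y_i)(x-y_j)$. The remainder of $x^k$ on division by this monic quadratic is $u_ex-v_e$. Hence $a_1=-u_e$ and $a_0=v_e$ in $B/(a_2)$, and~\eqref{eq:PC} gives
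$$
u_eQ_1-v_eQ_0\in\alpha_e^{c_e}B+a_2B .
$$
Let $M$ be the $\mathbb{C}[y_i,y_j]$-span of a homogeneous basis of $B$ over $\mathbb{C}[y_i,y_j,a_2]$. Then $B=M\oplus a_2B$ as graded $\mathbb{C}[y_i,y_j]$-modules. Since $\deg a_2=k-2\ge q+1$, we have $Q_0\in M$ and $Q_1-\lambda_ea_2\in M$ for a scalar $\lambda_e$, which is zero if $q<k-3$. The left side of~\eqref{eq:edge} therefore lies in $M\cap(\alpha_e^{c_e}B+a_2B)=\alpha_e^{c_e}M$.

(ii) Let $e$ and $f$ be edges with one common vertex. Evaluate~\eqref{eq:edge} for both at a non-zero point of $Y$ with $\alpha_e=\alpha_f=0$. There $u_e=u_f\ne0$, $v_e=v_f$ and $a_2\ne0$. Hence $\lambda_e=\lambda_f$.

(iii) By Lemma~\ref{lem:B}(i), $y_i$ is not a zero divisor in $B/(\alpha_e)$. Cancelling $y_i^{k-1}$ in~\eqref{eq:edge} gives
\begin{equation}\label{eq:first}
k(Q_1-\lambda_ea_2)=(k-1)y_iQ_0\quad\text{in }B/(\alpha_e).
\end{equation}
If $Q_0\in\alpha_eB$, then $Q_0$ and $Q_1$ are both multiples of $\alpha_e$ in $B/(a_2)$. In that ring $\alpha_e$ is not a zero divisor, again by Lemma~\ref{lem:B}(i). Cancelling it from~\eqref{eq:PC} yields $P_{C-e}\in I_k$, contrary to the minimality of $D$.
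\done

For an edge $e$, say $e=\{1,2\}$, and a vertex $l\ge3$, put $d_l=c_{1l}+c_{2l}$ and
$$
\mu_l=\max\left\{c_{1l}-1,\ c_{2l}-1,\ \min\Big\{d_l,\Big\lfloor\frac{c_{12}+d_l-1}{2}\Big\rfloor\Big\}\right\}.
$$
Note that $\mu_l\ge\lfloor d_l/2\rfloor$, and that $\mu_l=0$ if $d_l=0$. Define
$$
\Pi_e=\prod_{l\ge3}(y_1-y_l)^{\mu_l}\prod_f\alpha_f^{c_f},
$$
where $f$ ranges over the edges which are disjoint from $e$ and have $\lambda_f=\lambda_e$.

\begin{lemma}\label{lem:div}
For every edge $e$, the polynomial $\Pi_e$ divides $Q_0$ in $B/(\alpha_e)$. In particular $\deg\Pi_e\le q$.
\end{lemma}

\noindent\textbf{Proof:}
The second assertion follows from the first and Lemma~\ref{lem:lambda}(iii). Let $e=\{1,2\}$, $\alpha=\alpha_e$ and $Q=Q_1-\lambda_ea_2$. Any two different roots in $\Pi_e$ are linearly independent modulo $\alpha$. By Lemma~\ref{lem:B}(ii), it suffices to prove that $Q_0\in(\alpha,\beta^\mu)$ for each of the powers $\beta^\mu$ in the definition of $\Pi_e$ separately. By Lemma~\ref{lem:B}(iv), we may work in the local ring $\OO$ at a point $\xi\in Y\setminus\{0\}$ with $\alpha=\beta=0$.

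For each pair $f$ with $\alpha_f(\xi)=0$, the element $u_f$ is a unit of $\OO$. Put
$$
\psi_f=v_f/u_f,\qquad T_f=Q-\psi_fQ_0 .
$$
Every such pair is either a non-edge or an edge with $\lambda_f=\lambda_e$. Hence $T_f\in(\alpha_f^{c_f})$ by~\eqref{eq:edge}.

Suppose that $\beta=\alpha_f$, where $f=\{i,j\}$ is disjoint from $e$. The value of $\psi_f-\psi_e$ at $\xi$ is $\frac{k-1}{k}(\xi_i-\xi_1)\ne0$. Since $(\psi_f-\psi_e)Q_0=T_e-T_f$, we get $Q_0\in(\alpha,\beta^{c_f})$, as required.

Now suppose that $\beta=y_1-y_3$. The rational function $\psi_{ij}$ is symmetric in $y_i,y_j$ and equals $\frac{k-1}kz$ when $y_i=y_j=z$. So both of its partial derivatives equal $\frac{k-1}{2k}\ne0$ there. It follows that
\begin{equation}\label{eq:TT}
T_{12}-T_{13}=\varepsilon\,(y_2-y_3)Q_0,\qquad T_{12}-T_{23}=\varepsilon'(y_1-y_3)Q_0
\end{equation}
for units $\varepsilon,\varepsilon'$. Modulo $\alpha$, both roots in~\eqref{eq:TT} equal $\beta$, which is not a zero divisor. Thus
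\begin{equation}\label{eq:easy}
Q_0\in(\alpha,\beta^{\nu})\quad\text{whenever }0\le\nu\le\max\{c_{13},c_{23}\}-1 .
\end{equation}

For the remaining term in $\mu_3$ we use the Wronskian argument known from the Mason-Stothers theorem. For $i,j\in\{1,2,3\}$ put $\eta_i=(Q-y_iQ_0)/y_i^k$ and $U_{ij}=\eta_j-\eta_i$. Then
$$
U_{12}+U_{23}+U_{31}=0,\qquad U_{ij}=\frac{u_{ij}}{(y_iy_j)^k}\,(y_i-y_j)\,T_{ij}.
$$
If all three $U_{ij}$ are zero, then $Q_0=0$ in $\OO$ by~\eqref{eq:TT}. Otherwise let $\pp=(\alpha,\beta)$, and let $N\ge1$ be the largest integer such that all three lie in $\pp^N$. The associated graded ring of $\OO$ with respect to $\pp$ is the polynomial ring in $\alpha,\beta$ over the domain $\OO/\pp$. Hence all three $T_{ij}$ lie in $\pp^{N-1}$, and~\eqref{eq:TT} gives
\begin{equation}\label{eq:hard}
Q_0\in(\alpha,\beta^{\nu})\quad\text{whenever }0\le\nu\le N-2 .
\end{equation}

Regard the images $\bar U_{ij}\in\pp^N/\pp^{N+1}$ as binary forms of degree $N$ over the fraction field of $\OO/\pp$. They sum to zero, they are not all zero, and $(y_i-y_j)^{c_{ij}+1}$ divides $\bar U_{ij}$. The Jacobian determinant of any two of them is the same up to sign. It is therefore divisible by all three powers $(y_i-y_j)^{c_{ij}}$. Let $\kappa=c_{12}+c_{13}+c_{23}$.

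If the Jacobian is non-zero, then $2N-2\ge\kappa$, and so $N-2\ge\lfloor(\kappa-1)/2\rfloor$. If it is zero, then the three forms are scalar multiples of a single form, and at least two of them are non-zero. Then $N-2\ge\kappa-c^*$, where $c^*$ is the largest of the three multiplicities. If $c^*=c_{12}$, this says that $N-2\ge d_3$. If not, then \eqref{eq:easy} and~\eqref{eq:hard} allow the exponent $\max\{c^*-1,\kappa-c^*\}\ge(\kappa-1)/2$. In all cases \eqref{eq:easy} and~\eqref{eq:hard} give $Q_0\in(\alpha,\beta^{\mu_3})$.
\done

Lemma~\ref{lem:div} will suffice when all $\lambda_e$ are equal. The next lemma deals with the other case.

\begin{lemma}\label{lem:unequal}
Suppose that the numbers $\lambda_e$ are not all equal. Then no component of $C$ has two disjoint edges, and for every edge $e$ all the exponents $\mu_l$ in $\Pi_e$ are at most $1$.
\end{lemma}

\noindent\textbf{Proof:}
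Let $e=\{1,2\}$ be any edge. By Lemma~\ref{lem:lambda}(ii), it suffices to show that $\Pi_e$ is a product of distinct roots of the form $y_1-y_l$. Choose an edge $f$ with $\lambda_f\ne\lambda_e$. It lies in another component, so we may take $f=\{3,4\}$, and neither $y_3$ nor $y_4$ occurs in $\Pi_e$. If $k=4$, then $\Pi_e=1$, so assume that $r=k-2\ge3$. Subtracting the equations~\eqref{eq:first} for $e$ and $f$ gives
$$
(k-1)(y_1-y_3)Q_0=k(\lambda_f-\lambda_e)a_2\quad\text{in }B/(\alpha_e,\alpha_f).
$$
We work in the polynomial ring $S/(\alpha_e,\alpha_f)$, in the $r$ variables $y_1,y_3,y_5,\dots,y_k$. Here $p_j$ is a power sum with weights $2,2,1,\dots,1$. By the last equation, Lemma~\ref{lem:div} and Observation~\ref{obs}(2), there are a form $H$ divisible by $(y_1-y_3)\Pi_e$ and a linear form $\ell$ such that
\begin{equation}\label{eq:H}
H\equiv p_r+\ell p_{r-1}\pmod{p_1,\dots,p_{r-2}} .
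\end{equation}
Let $\Sigma$ be the unweighted sum of the $r$ variables. Let $\ell^*$ be the unique linear form which is congruent to $\ell+\Sigma$ modulo $p_1$ and whose coefficients sum to $1$.

Suppose that $(x-x')^\nu$ divides $H$, where $\nu\in\{1,2\}$ and $x,x'$ are two of the variables, with weights $\omega,\omega'$. We claim that $\ell^*$ involves only $x$ and $x'$, and that it involves both if $\nu=2$.

Put $\bar x=(\omega x+\omega'x')/(\omega+\omega')$. Modulo $(x-x')^2$ we have $\omega x^j+\omega'x'^j\equiv(\omega+\omega')\bar x^j$. So $p_j\equiv\bar p_j$, where $\bar p_j$ is a power sum with positive weights in $r-1$ variables, namely $\bar x$ and the variables other than $x,x'$. The sum of these variables is $\bar\Sigma=\Sigma-x-x'+\bar x$. They are the zeros of a monic polynomial of degree $r-1$ whose second coefficient is $-\bar\Sigma$. The resulting linear recurrence gives
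$$
\bar p_r\equiv\bar\Sigma\,\bar p_{r-1}\pmod{\bar p_1,\dots,\bar p_{r-2}} .
$$
By~\eqref{eq:H}, the product $(\ell+\bar\Sigma)\bar p_{r-1}$ lies in the ideal $((x-x')^\nu,\bar p_1,\dots,\bar p_{r-2})$. The sequence $(x-x')^\nu,\bar p_1,\dots,\bar p_{r-1}$ is regular, by parts 2 and 3 of Observation~\ref{obs}. So the linear form $\ell+\bar\Sigma$ itself lies in this ideal. Since $\bar p_1=p_1$, comparing sums of coefficients gives
$$
\ell^*=\frac{\omega'x+\omega x'}{\omega+\omega'}+\theta(x-x')
$$
for a scalar $\theta$, which is zero if $\nu=2$. This proves the claim.

The factor $y_1-y_3$ of $H$ shows that the non-zero form $\ell^*$ involves only $y_1$ and $y_3$. By the claim, $\Pi_e$ has no factor $y_i-y_j$ with $i,j\ge5$, and no factor $(y_1-y_l)^2$ with $l\ge5$.
\done

\noindent\textbf{Proof of Theorem~\ref{thm:roots}:}
We continue with the minimal counterexample $C$. Since $D\le2k-3$, we have
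\begin{equation}\label{eq:q}
2q=2D-2k\le D-3 .
\end{equation}

\emph{Case 1: all $\lambda_e$ are equal.} Suppose first that $C$ has disjoint edges $e$ and $f$. Let $X$ be the number of edges, counted with multiplicity, which join a vertex of $e$ to a vertex of $f$. The inequality $\mu_l\ge\lfloor d_l/2\rfloor$, applied to the two vertices of $f$, gives
$$
q\ge\deg\Pi_e\ge c([k]\setminus e)+X/2-1 .
$$
The same holds with $e$ and $f$ interchanged. Each of the other $D-X$ edges lies inside $[k]\setminus e$ or inside $[k]\setminus f$. Adding the two inequalities gives $2q\ge D-2$, contrary to~\eqref{eq:q}.

So the edges of $C$ form a triangle or a star, with multiplicities. Let $e=\{1,2\}$ be an edge of least multiplicity. For a triangle on $\{1,2,3\}$ we have $d_3\ge D/2$. Hence $q\ge\mu_3\ge\lfloor(D-1)/2\rfloor$, again contrary to~\eqref{eq:q}. For a star with center $1$ and $r$ leaves, where $2\le r\le k-1$, the bound $\mu_l\ge c_{1l}-1$ gives
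$$
D-k=q\ge D-c_e-(r-1).
$$
Thus $c_e\ge k-r+1$, and $D\ge r(k-r+1)\ge2k-2$, a contradiction.

\emph{Case 2: the $\lambda_e$ are not all equal.} By Lemma~\ref{lem:lambda}, $C$ is disconnected and $D=2k-3$. As $D$ is odd, some component, with vertex set $W$, has an odd number $c(W)$ of edges. If $W$ is a single pair $e$, then $\A_W(P_C)=\pm2P_{C-e}$ lies in $I_k$, contrary to the minimality of $D$.

Hence $|W|\ge3$. By Lemma~\ref{lem:unequal}, the component is a star or a triangle, and all exponents $\mu_l$ are at most $1$. In a star, $\mu_l\ge c_{1l}-1$ then shows that every multiplicity is at most $2$. In a triangle, an edge of least multiplicity gives $\lfloor(c(W)-1)/2\rfloor\le1$. In both cases $c(W)\le2|W|-2$, and so $c(W)\le2|W|-3$ by parity. Since $|W|<k$, the theorem holds for $C[W]$. By Observation~\ref{obs}(4), there is a form $h$ in the variables of $W$ with $\A_W(hP_{C[W]})=1$. Then $\A_W(hP_C)=P_C/P_{C[W]}$ lies in $I_k$. This again contradicts the minimality of $D$.
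\done

\section{Graphs with few colorings}\label{sec:unique}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
(i) The excess is at most $\binom k2-\binom{k-2}2=2k-3$. So $AT(G)=k$ by Theorem~\ref{thm:roots} and Lemma~\ref{lem:collapse}, and $k=\chi(G)\le ch(G)\le AT(G)$.

(ii) Place $6(k-1)$ vertices in a row, and join two of them if their positions differ by at most $k-2$. Cut the row into six consecutive cliques $X_1,X_2,X_3,X_1',X_2',X_3'$, each of size $k-1$. Add five vertices $u,v,w_1,w_2,w_3$. For each $i$, join $u$ and $w_i$ to all of $X_i$, and join $v$ and $w_i$ to all of $X_i'$. The resulting graph $G_k$ has $n=6k-1$ vertices, and its number of edges is
$$
6(k-1)(k-2)-\binom{k-1}2+12(k-1)=(k-1)n-\binom{k-2}2+1 .
$$
In a proper $k$-coloring, two vertices which are joined to the same $(k-1)$-clique have the same color. So the five added vertices share a color, and the row must be colored periodically with the other $k-1$ colors. This coloring is proper, and $G_k$ contains $K_k$. Hence $G_k$ is uniquely $k$-colorable.

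Split $[k]$ into three intervals $N_1,N_2,N_3$, possibly empty, each of size at most $\lfloor k/2\rfloor$. Let $R_i$ be the translate of $N_i$ by $\lfloor k/2\rfloor$ modulo $k$. The sets $R_i$ partition $[k]$, and $R_i\cap N_i=\emptyset$. Let $N_i'$ be a set of $|N_i|$ colors outside $[k]$. Assign lists of size $k$ as follows:
\begin{itemize}
\item $[k]$ to $u$, to $v$ and to the vertices of each $X_i$;
\item $([k]\setminus N_i)\cup N_i'$ to the vertices of $X_i'$;
\item $([k]\setminus R_i)\cup N_i'$ to $w_i$.
\end{itemize}
Suppose that $\varphi$ is a coloring from these lists. Each of the six cliques uses all but one color of its list. So if both added vertices joined to it have colors from that list, then these colors are equal.

We claim that if $\varphi(u),\varphi(v)\notin N_i$, then $\varphi(u)=\varphi(v)\notin R_i$. Indeed, $\varphi(v)$ lies in the list of $X_i'$ but not in $N_i'$, so $\varphi(w_i)\notin N_i'$. Thus $\varphi(w_i)\in[k]\setminus R_i$, and the clique $X_i$ forces $\varphi(w_i)=\varphi(u)$. This color lies in $[k]\setminus N_i$, so $X_i'$ forces $\varphi(w_i)=\varphi(v)$. This proves the claim.

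One of the three sets $N_i$ misses both $\varphi(u)$ and $\varphi(v)$, so these colors are equal. Their common value lies in some $R_j$, and hence outside $N_j$. This contradicts the claim for $j$. Therefore $G_k$ is not $k$-choosable. For larger $n$, add new vertices joined to all of $X_1$.
\done

\noindent\textbf{Proof of Theorem~\ref{thm:excess}:}
(i) Let $K=\max\{k,\lceil(s+3)/2\rceil\}$. Let $G'$ be obtained from $G$ by adding $K-k$ vertices, each adjacent to all other vertices. Then $G'$ is uniquely $K$-colorable, and its excess is still $s\le2K-3$. Hence $AT(G)\le AT(G')=K$.

For sharpness, give one edge of $K_k$ multiplicity $s+1$. The excess is $s$. Every monomial of $(x_1-x_2)^{s+1}$ has an exponent which is at least $\lceil(s+1)/2\rceil$, so the Alon-Tarsi number is at least $K$.

(ii) We use a product construction of An and Djokovi\'c~\cite[Section 3]{AD}. By Theorem~\ref{thm:roots} and Observation~\ref{obs}(4), each block $W$ has a form $h_W$ in its own variables with $\A_W(h_WP_{C[W]})=|W|!$. (Take $h_W=1$ if $|W|=1$.) Let $\Gamma$ be the product of the roots $y_i-y_j$ with $i<j$ in different blocks. Then $F=\Gamma\prod_Wh_WP_{C[W]}$ is a multiple of $P_C$ of degree $\binom k2$. The permutations which preserve every block fix $\Gamma$, so the signed average of $F$ over them is $\Delta$. Hence $\A(F)=\A(\Delta)\ne0$. Thus $P_C\notin I_k$, and Lemma~\ref{lem:collapse} applies.
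\done

\noindent\textbf{Proof of Theorem~\ref{thm:few}:}
Put $j=a(k-1)+b$. By Theorem~\ref{thm:main}(i) and Observation~\ref{obs}(1), it suffices to make $G$ uniquely $k$-colorable by adding fewer than $j$ edges.

Suppose that $t\le k$. Then $t<(b+1)k^a$ implies $t\le j$. While two partitions remain, join two vertices which share a class in exactly one of them. This destroys that partition and keeps the other, so at most $t-1$ edges are needed.

Suppose that $G$ contains $K_{k-1}$. Adding a vertex joined to this clique changes neither $j$ nor $t$, so we may assume that $G$ contains $K_k$. Fix the colors on this clique. Exactly $t$ proper $k$-colorings extend them. While more than one remains, choose a vertex which takes $t_i\ge2$ colors among the remaining colorings. Force it to take the rarest of these colors by joining it to $t_i-1$ vertices of the clique. When one coloring remains we have $\prod_it_i\le t$, with all $t_i\le k$.

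Among integers $1\le t_i\le k$ with a given sum, the product is least when all but at most one of them equal $1$ or $k$. (This is the minimization which appears in the Alon-F\"uredi bound~\cite{AF}.) So $\sum_i(t_i-1)\ge j$ would imply $t\ge(b+1)k^a$. Hence fewer than $j$ edges were added.

For sharpness, add to $G_k$ a set of $a$ isolated vertices, and one further vertex joined to $k-1-b$ vertices of $X_1$. This graph has the required number of edges and exactly $(b+1)k^a$ partitions. It contains $K_k$ and is not $k$-choosable.
\done

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{Zero patterns.} An and Djokovi\'c~\cite{AD} showed that if $Z$ is a set of off-diagonal positions with $\prod_{(i,j)\in Z}(y_i-y_j)\notin I_k$, then every complex $k\times k$ matrix is unitarily similar to one which vanishes on $Z$. By Theorem~\ref{thm:roots}, this applies to every $Z$ with $|Z|\le2k-3$. The bound is sharp. Since a Jordan block is indecomposable, no similarity clears the $2k-2$ off-diagonal entries of its first row and column.

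\medskip
\noindent\textbf{Graphs with many colorings.} The assumption in Theorem~\ref{thm:few} that $t\le k$ or $K_{k-1}\subseteq G$ holds automatically for $k\le3$. We do not know whether it can be dropped for larger $k$.

\medskip
\noindent\textbf{Simple graphs with large excess.} The examples for Theorem~\ref{thm:excess}(i) have parallel edges, and for large $s$ this is unavoidable. A subgraph on $h$ vertices has at most $(k-1)h+s$ edges, so a degeneracy argument gives $AT(G)\le2k-1+\sqrt{2s}$ when $G$ is simple. We leave open the determination of the largest values of $AT(G)$ and $ch(G)$ for simple graphs of a given excess $s>2k-1$.

\begin{thebibliography}{99}

\bibitem{AMS}
S. Akbari, V. S. Mirrokni and B. S. Sadjad, A relation between choosability and uniquely list colorability, J. Combin. Theory Ser. B 96 (2006), 577--583.

\bibitem{AF}
N. Alon and Z. F\"uredi, Covering the cube by affine hyperplanes, European J. Combin. 14 (1993), 79--83.

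\bibitem{AT}
N. Alon and M. Tarsi, Colorings and orientations of graphs, Combinatorica 12 (1992), 125--134.

\bibitem{AD}
J. An and D. \v{Z}. Djokovi\'c, Zero patterns and unitary similarity, J. Algebra 324 (2010), 51--80; arXiv:0807.3580.

\bibitem{dBR}
C. de Boor and A. Ron, On multivariate polynomial interpolation, Constr. Approx. 6 (1990), 287--302.

\bibitem{BH}
W. Bruns and J. Herzog, \textbf{Cohen-Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{ERT}
P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, Congressus Numerantium 26 (1979), 125--157.

\bibitem{Hefetz}
D. Hefetz, On two generalizations of the Alon-Tarsi polynomial method, arXiv:0911.2099 (2009).

\bibitem{KP}
R. N. Karasev and F. V. Petrov, Partitions of nonzero elements of a finite field into pairs, Israel J. Math. 192 (2012), 143--156.

\bibitem{Lason}
M. Laso\'n, A generalization of Combinatorial Nullstellensatz, Electron. J. Combin. 17 (2010), N32.

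\bibitem{Li}
Z.-W. Li, Root-power quotients of nil-Hecke algebras and Weyl invariant theory, arXiv:2610.08449 (2026).

\bibitem{Schauz}
U. Schauz, Algebraically solvable problems: describing polynomials as equivalent to explicit solutions, Electron. J. Combin. 15 (2008), R10.

\bibitem{Sikora}
W. Sikora, An Alon-Tarsi analogue of Ohba's theorem, arXiv:2611.37757 (2026).

\bibitem{Tru}
M. Truszczy\'nski, Results on uniquely colorable graphs, Colloquia Math. Soc. J\'anos Bolyai 37 (1981), 733--746.

\bibitem{Vizing}
V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), Diskret. Analiz 29 (1976), 3--10.

\bibitem{Xu}
S. Xu, The size of uniquely colorable graphs, J. Combin. Theory Ser. B 50 (1990), 319--320.

\end{thebibliography}
\end{document}
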